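\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz-cd}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

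\begin{document}

\title{Norms in spectral sequences via the Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balderrama's theorem on equivariant norms in homotopy limit spectral sequences. The differentials on the fringe, which account for most of the original argument, are handled by one application of the Hurewicz theorem. We also show that one edge case of the original statement, concerning boundaries in stem $-1$, is false, and we correct it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a subgroup $K$ of a finite group $G$. A $G$-$\bbE_\infty$ ring $R$, meaning a commutative ring $G$-spectrum as in \cite{HHR}, comes with a natural map $\mu\colon N_K^G\res^G_KR\to R$. For each $\alpha\in RO(K)$ this gives an operation
\[
P_\alpha\colon \pi_\alpha^KR\to\pi^G_{\Ind_K^G\alpha}R,\qquad P_\alpha(f)=\mu\circ N_K^Gf.
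\]
These operations are generally not additive, so they cannot be expected to act by maps of spectral sequences. Their interaction with slice differentials is studied in \cite{Ullman,HHR2,MSZ}. Their interaction with the \emph{homotopy limit spectral sequence} (HLSS) is the subject of the main theorem of Balderrama's paper \cite[Theorem 1.0.1]{Bal}, which we reprove here.

Suppose that $R$ is a diagram of $G$-$\bbE_\infty$ rings indexed by a small category $\calJ$. Having fixed $\alpha$, we suppress it from the indexing of the two HLSSs
\begin{align*}
{}^KE_2^{s,t}&=H^{t-s}(\calJ;\pi^K_{t+\alpha}R)\Rightarrow\pi^K_{s+\alpha}\lim R,\\
{}^GE_2^{s,t}&=H^{t-s}(\calJ;\pi^G_{t+\Ind_K^G\alpha}R)\Rightarrow\pi^G_{s+\Ind_K^G\alpha}\lim R.
\end{align*}
Cycles and boundaries $B_r\subset Z_r\subset E_2$ are numbered so that $E_r=Z_{r-1}/B_{r-1}$. Let $a$ be the stable class of the diagonal $S^1\to S^{\bbR[G/K]}$. Let $c(y,x)$ be the sum of transfers given in \eqref{eq:c} below, which comes from the cross terms in the addition formula for the norm. For $G=C_2$ and $K=e$ it is $\tr(y\cdot\overline x)$, the bar denoting the involution.

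\begin{theorem}[Subsection \ref{ssec:proof}]\label{thm:main}
${}$
\begin{enumerate}
\item The operation $aP_\alpha$ is additive for every $\alpha$. Hence $a^tP_{t+\alpha}$ induces
\[
Q_\alpha\colon{}^KE_2^{s,t}\to{}^GE_2^{s,t},
\]
a homomorphism when $t\geq1$ and a pointed function when $s=t=0$.
\item For $t\geq s\geq0$, the map $Q_\alpha$ carries ${}^KZ_r^{s,t}$ into ${}^GZ_r^{s,t}$.
\item For $t\geq s\geq0$, and for $s=-1$ and $r\leq t$, it carries ${}^KB_r^{s,t}$ into ${}^GB_r^{s,t}$. For $r>t\geq1$, each $y\in{}^KB_r^{-1,t}$ represents $d_{t+1}(x)$ for some $x\in{}^KE_{t+1}^{0,0}$, and $Q_\alpha(y)+c(y,x)\in{}^GB_r^{-1,t}$.
\item Every $x\in{}^KE_r^{s,t}$ with $t\geq s\geq0$ satisfies
\[
d_r(Q_\alpha(x))=\begin{cases}Q_\alpha(d_r(x)),&t\geq1,\\ Q_\alpha(d_r(x))+c(d_r(x),x),&s=t=0.\end{cases}
\]
The right side may be computed using any representative of $d_r(x)$.
\item For $t\geq s\geq 0$, if a permanent cycle $x\in{}^KE_2^{s,t}$ detects $f\in\pi^K_{s+\alpha}\lim R$, then $Q_\alpha(x)$ is a permanent cycle detecting $a^sP_{s+\alpha}(f)$ modulo higher filtration.\tqed
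\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem 1.0.1]{Bal} but one. There, $Q_\alpha$ is said to preserve $B_r^{-1,t}$ for all $r$ and $t$. These groups vanish for $t\leq0$, so only the case $r>t\geq1$ is at issue. In that case the assertion is false: Example \ref{ex:counter} shows that the term $c(y,x)$ in (3) cannot be dropped.

\subsection{Earlier work}

As in \cite{Bal}, we study the map of pointed spaces
\begin{equation}\label{eq:P}
\calP_\alpha\colon\Map_{\Sp^K}(S^\alpha,\res^G_KR)\to\Map_{\Sp^G}(S^{\Ind_K^G\alpha},R),\qquad f\mapsto\mu\circ N_K^Gf.
\end{equation}
Both this starting point and the formula for the effect of $\calP_\alpha$ on homotopy groups are Balderrama's. The difficulty is that a differential leaving stem $0$ lands in stem $-1$, where spaces have no homotopy groups. The only earlier proof we know \cite[\S\S2.3--2.5]{Bal} deals with this in the manner of Bousfield and Kan \cite{BK,Bou}. It takes as input functorial $k$-invariants for disconnected simple spaces, uses them to construct unstable differentials as basepoint-dependent relations, and then identifies these with the stable differentials. A construction of functorial $k$-invariants from the Blakers--Massey theorem can be found in \cite[\S3]{BP}.

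Our argument omits all three steps and uses only the stable exact couple. We show that a differential on $x$ and the differential on its norm are images of a single cohomology class under two maps of coefficients. Maps of coefficients can be compared one object of $\calJ$ at a time, and there the Hurewicz theorem suffices. The class itself is classical. It is the primary obstruction to a section, obtained from the stable cohomotopy Euler class of Becker, Larmore, and Crabb; see \cite[\S\S1, 3]{KW}. We need only its definition.

\subsection{Organization}

Section \ref{sec:unstable} treats an arbitrary pointed map between infinite loop spaces, the new step being Lemma \ref{lem:key}. Section \ref{sec:norm} specializes to \eqref{eq:P}, deduces Theorem \ref{thm:main}, and ends with the counterexample. No result of \cite{Bal} is assumed. Diagrams, limits, and fibers are understood $\infty$-categorically.

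\section{Unstable maps and the homotopy limit spectral sequence}\label{sec:unstable}

In this section, $X,Y\colon\calJ\to\Sp$ are diagrams of spectra and $F\colon\Omega^\infty X\to\Omega^\infty Y$ is a map of diagrams of pointed spaces. We determine how $F$ commutes with each of the three maps in the exact couple of the HLSS.

\subsection{The exact couple}

The HLSS of $X$ is the spectral sequence of the tower $\{\lim X_{\leq t}\}$, with truncations taken objectwise. Its exact couple is
\[
\cdots\to E_2^{s,t}\xrightarrow{\ i\ }A^{s,t}\xrightarrow{\ p\ }A^{s,t-1}\xrightarrow{\ k\ }E_2^{s-1,t}\to\cdots,
\]
where $A^{s,t}=\pi_s\lim X_{\leq t}$ and $E_2^{s,t}=\pi_s\lim\Sigma^tH\pi_tX=H^{t-s}(\calJ;\pi_tX)$. Thus
\[
Z_r^{s,t}=i^{-1}(p^{r-1}A^{s,t+r-1}),\qquad B_r^{s,t}=k\bigl(\Ker(p^{r-1}\colon A^{s+1,t-1}\to A^{s+1,t-r})\bigr),
\]
and the representatives of $d_r(x)$ are exactly the elements $k(u)$ with $p^{r-2}(u)=i(x)$. A class $x$ detects $f\in\pi_s\lim X$ modulo higher filtration when $f$ maps to $i(x)$ in $A^{s,t}$. Since $A^{s,t}=0$ for $t<s$, we may use $i$ to identify $A^{0,0}$ with $H^0(\calJ;\pi_0X)$.

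Put $Q=\pi_tF\colon\pi_tX\to\pi_tY$. This induces $Q\colon E_2^{s,t}(X)\to E_2^{s,t}(Y)$ when $t\geq1$ or $s=t=0$. The space $\Omega^\infty(X_{\leq t})$ is $(\Omega^\infty X)_{\leq t}$ for $t\geq0$ and a point for $t<0$, so $F$ induces a map of towers of pointed spaces
\begin{equation}\label{eq:tower}
\{\Omega^\infty\lim X_{\leq t}\}\to\{\Omega^\infty\lim Y_{\leq t}\}.
\end{equation}
The map on fibers $\lim K(\pi_tX,t)\to\lim K(\pi_tY,t)$ is the one induced by $Q$, as $\pi_t$ is fully faithful on pointed Eilenberg--Mac Lane spaces of degree $t$. For $s\geq0$ we therefore obtain functions $F\colon A^{s,t}(X)\to A^{s,t}(Y)$ with
\begin{equation}\label{eq:ip}
F(0)=0,\qquad Fi=iQ,\qquad Fp=pF.
\end{equation}

\subsection{The boundary map}

Let $n\geq1$. The pointed maps $\epsilon\colon S^n_+\to S^0$ and $q\colon S^n_+\to S^n$, induced by $S^n\to\ast$ and by the identity of $S^n$, give a splitting $\Sigma^\infty_+S^n\simeq S^0\oplus S^n$. So for any spectrum $V$, a free homotopy class $S^n\to\Omega^\infty V$ can be written uniquely as $x\epsilon+yq$ with $x\in\pi_0V$ and $y\in\pi_nV$. At each object of $\calJ$, define $Q_x(y)$ by
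\begin{equation}\label{eq:Qx}
F\circ(x\epsilon+yq)=Q(x)\epsilon+Q_x(y)q.
\end{equation}
Equivalently, $Q_x$ is the effect of $F$ on $\pi_n$ at a point of the component $x$, translated to the basepoints. In particular $Q_x$ is additive and $Q_0=Q$. Each $x\in H^0(\calJ;\pi_0X)$ thus gives a map $Q_x\colon\pi_nX\to\pi_nY$ of diagrams of abelian groups, and hence a map on $H^\ast(\calJ;-)$.

\begin{lemma}\label{lem:key}
For $n\geq1$ and $u\in A^{s,n-1}(X)$, we have
\[
k(Fu)=\begin{cases}Q(ku),&s\geq1,\\ Q_x(ku),&s=0,\text{ where }x=p^{n-1}(u)\in H^0(\calJ;\pi_0X).\end{cases}
\]
\end{lemma}

\begin{proof}
For $s\geq1$, this is naturality of the long exact sequence of a fibration, applied to \eqref{eq:tower}. Let $s=0$. Represent $u$ by a map out of the constant diagram $\ast$, and form
\begin{center}
\begin{tikzcd}
T\ar[r]\ar[d]&\Omega^\infty X\ar[r,"F"]\ar[d]&\Omega^\infty Y\ar[d]\\
\ast\ar[r,"u"]&\Omega^\infty X_{\leq n-1}\ar[r,"F"]&\Omega^\infty Y_{\leq n-1}
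\end{tikzcd}
\end{center}
with the left square Cartesian. Each space $T(j)$ is $(n-1)$-connected. Hence $W=\Fib(\Sigma^\infty_+T\to S^0)$ has no homotopy below degree $n$, and $\pi_nW=H_n(T;\bbZ)$. The boundary map followed by truncation,
\[
S^0\to\Sigma W\to\Sigma^{n+1}H\pi_nW,
\]
is a class $\chi\in H^{n+1}(\calJ;\pi_nW)$. The left square is adjoint to the right square in a map of fiber sequences
\begin{center}
\begin{tikzcd}
W\ar[r]\ar[d]&\Sigma^\infty_+T\ar[r]\ar[d]&S^0\ar[d,"u"]\\
X_{\geq n}\ar[r]&X\ar[r]&X_{\leq n-1}.
\end{tikzcd}
\end{center}
Let $\phi\colon\pi_nW\to\pi_nX$ be the resulting map. As $k$ is induced by the composite $X_{\leq n-1}\to\Sigma X_{\geq n}\to\Sigma^{n+1}H\pi_nX$, we have $k(u)=\phi_\ast\chi$. In the same way, the outer rectangle gives $\psi\colon\pi_nW\to\pi_nY$ with $k(Fu)=\psi_\ast\chi$.

It remains to see that $\psi=Q_x\phi$, which can be checked at each $j\in\calJ$. By the Hurewicz theorem, every $h\in\pi_nW(j)$ comes from a map $g\colon S^n\to T(j)$, by restricting $\Sigma^\infty_+g$ to $\Fib(\epsilon)\simeq S^n$. The image of $g$ in $\Omega^\infty X(j)$ is then $x_j\epsilon+\phi(h)q$, and its image in $\Omega^\infty Y(j)$ is $Q(x_j)\epsilon+\psi(h)q$. So $\psi(h)=Q_{x_j}(\phi(h))$ by \eqref{eq:Qx}.
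\end{proof}

\subsection{Cycles, boundaries, and differentials}

The rest is a chase in the exact couple.

\begin{theorem}\label{thm:nat}
${}$
\begin{enumerate}
\item $Q$ preserves $Z_r^{s,t}$ for $t\geq s\geq0$.
\item $Q$ preserves $B_r^{s,t}$ for $t\geq s\geq0$, and for $s=-1$ and $r\leq t$.
\item Let $x\in Z_{r-1}^{s,t}(X)$ with $t\geq s\geq0$, and let $y$ represent $d_r(x)$. Then $d_r(Qx)$ is represented by $Q(y)$ if $t\geq1$, and by $Q_x(y)$ if $s=t=0$.
\item Let $t\geq s\geq0$. If $x\in E_2^{s,t}(X)$ detects $f\in\pi_s\lim X$, then $Q(x)$ detects $(\lim F)_\ast f$ modulo higher filtration.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $i(x)=p^{r-1}(u)$, then $i(Qx)=p^{r-1}(Fu)$ by \eqref{eq:ip}.

(2) We may assume $t\geq1$, as $B_r^{0,0}=0$. Let $u\in A^{s+1,t-1}$ satisfy $p^{r-1}(u)=0$. If $s=-1$, then $r\leq t$ gives $p^{t-1}(u)=0$. So in either case Lemma \ref{lem:key} gives $Q(ku)=k(Fu)$. This lies in $B_r$ because $p^{r-1}(Fu)=0$.

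(3) Write $y=k(u)$ with $p^{r-2}(u)=i(x)$. Then $p^{r-2}(Fu)=i(Qx)$, so $k(Fu)$ represents $d_r(Qx)$. Now apply Lemma \ref{lem:key}. When $s=0$, the image of $u$ in $A^{0,0}$ is $p^ti(x)$, which is $0$ for $t\geq1$ and $x$ for $t=0$.

(4) If $f$ maps to $i(x)$, then $(\lim F)_\ast f$ maps to $F(ix)=i(Qx)$.
\end{proof}

\section{Looping the norm}\label{sec:norm}

We now take $X$ and $Y$ to be the diagrams of mapping spectra $\Sp^K(S^\alpha,\res^G_KR)$ and $\Sp^G(S^{\Ind_K^G\alpha},R)$, and take $F=\calP_\alpha$. This is a map of diagrams of pointed spaces, because $\mu$ is natural and $N=N_K^G$ preserves the zero object. To apply Theorem \ref{thm:nat} we must compute $Q_x$.

\subsection{The addition formula}

We recall the basic properties of the norm from \cite[\S2 and Appendices A, B]{HHR}. It is a smash product with factors indexed by $G/K$, and $NS^\alpha\simeq S^{\Ind_K^G\alpha}$. For a subset $I\subset G/K$ with stabilizer $G_I$ and complement $I'$, the factors indexed by $I$ form a symmetric monoidal functor $N^I\colon\Sp^K\to\Sp^{G_I}$, and $\res^G_{G_I}N=N^I\otimes N^{I'}$. For a pointed space $U$ we have $N^I\Sigma^\infty U\simeq\Sigma^\infty U^{\wedge I}$. Finally, there is the distributive law
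\[
N(C\oplus D)\simeq\bigoplus_{[I]}\Ind_{G_I}^G(N^IC\otimes N^{I'}D),
\]
where $[I]$ runs over the $G$-orbits of subsets of $G/K$.

Given $f,g\colon C\to D$, factor $f+g$ through the diagonal $C\to C\oplus C$ and apply $N$. Identifying induction with coinduction, each component of $NC\to N(C\oplus C)$ is adjoint to the identity. This gives the usual addition formula
\begin{equation}\label{eq:add}
N(f+g)=\sum_{[I]}\tr_{G_I}^G(N^If\otimes N^{I'}g).
\end{equation}

For $I\neq\emptyset$ let $a_I\colon S^1\to S^{\bbR[I]}$ be the diagonal, so that $a_I^n$ is the diagonal $S^n\to(S^n)^{\wedge I}$ and $a_{G/K}=a$. For $x\in\pi_\alpha^KR$ and $y\in\pi_{n+\alpha}^KR$ with $n\geq1$, set
\begin{equation}\label{eq:c}
c(y,x)=\sum_{[I],\ \emptyset\neq I\neq G/K}\tr_{G_I}^G\bigl(\mu\circ(N^Iy\otimes N^{I'}x)\circ a_I^n\bigr)\in\pi^G_{n+\Ind_K^G\alpha}R.
\end{equation}
Here and below we omit identity maps of $S^\alpha$ and $NS^\alpha$ from the notation. The next formula is the counterpart for norms of \cite[Theorem 3.1.1]{Bal}, and rests on the same two ingredients: the diagonal and the addition formula.

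\begin{prop}\label{prop:loop}
For $F=\calP_\alpha$, we have $Q_x(y)=a^nP_{n+\alpha}(y)+c(y,x)$. In particular, $Q(y)=a^nP_{n+\alpha}(y)$.
\end{prop}

\begin{proof}
The functor $N$ acts on a family of maps by using the same parameter in every smash factor. That is, for a space $U$, it sends a family $f\colon U_+\otimes S^\alpha\to\res^G_KR$ to $Nf\circ\Delta$, where $\Delta\colon U_+\to(U_+)^{\wedge G/K}$ is the diagonal. Take $U=S^n$ and $f=yq+x\epsilon$. The $G$-maps $\mu$ and $\Delta$ may be moved inside transfers, so \eqref{eq:add} gives
\[
F\circ(x\epsilon+yq)=\sum_{[I]}\tr_{G_I}^G\bigl(\mu\circ(N^Iy\otimes N^{I'}x)\circ(q^{\wedge I}\wedge\epsilon^{\wedge I'})\Delta\bigr).
\]
The map of spaces $(q^{\wedge I}\wedge\epsilon^{\wedge I'})\Delta\colon S^n_+\to(S^n)^{\wedge I}$ equals $\epsilon$ if $I$ is empty and $a_I^nq$ otherwise. In the coefficient of $q$, the subset $I=G/K$ contributes $a^nP_{n+\alpha}(y)$ and the others contribute $c(y,x)$. Lastly $c(y,0)=0$, as $N^{I'}(0)=0$ when $I'$ is nonempty.
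\end{proof}

For $G=C_2$ and $K=e$, the sum \eqref{eq:c} has one term, with $I$ the identity coset. The map underlying $\mu$ applies the involution to the second factor and then multiplies, so $c(y,x)=\tr(y\cdot\overline x)$.

\subsection{Norms in the HLSS}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:loop} for $\alpha-1$ says that $aP_\alpha=\pi_1\calP_{\alpha-1}$, which is a homomorphism. This proves (1). The proposition for $\alpha$ says that $Q=Q_\alpha$ and $Q_x=Q_\alpha+c(-,x)$. In particular $c(-,x)$ is additive, and so is defined on cohomology for $x\in{}^KE_2^{0,0}$. Parts (2), (4), (5), and the first sentence of (3) are now Theorem \ref{thm:nat}.

For the rest of (3), write $y=k(u)$ with $u\in A^{0,t-1}$ and put $x=p^{t-1}(u)$. Then $y$ represents $d_{t+1}(x)$. By (4), $Q_\alpha(y)+c(y,x)$ represents $d_{t+1}(Q_\alpha(x))$, and so lies in ${}^GB_{t+1}^{-1,t}\subset{}^GB_r^{-1,t}$.
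\end{proof}

\begin{rmk}
The ring structure of $R$ entered only through the natural map $\mu$. The proof applies equally to the smash power $\Sp^G\to\Sp^{\Sigma_m\wr G}$, with $\{1,\ldots,m\}$ in place of $G/K$ and the identity in place of $\mu$. The stabilizers of subsets are then the groups $(\Sigma_l\times\Sigma_{m-l})\wr G$. This yields the variant for total power operations \cite[Theorem 3.2.1]{Bal}, with the same amendment in stem $-1$.\tqed
\end{rmk}

\subsection{Boundaries in stem \texorpdfstring{$-1$}{-1}}

The proof of Theorem \ref{thm:main} is complete. We close by showing that the amendment in part (3) is necessary.

\begin{ex}\label{ex:counter}
Take $G=C_2$, $K=e$, and $\alpha=0$. Let $\calJ$ be the poset of closed simplices in a triangulation of $S^2$, ordered by reverse inclusion, and let $L\to S^2$ be the Hopf line bundle. Let $M_m(\sigma)$ be the space of unit sections of $L^{\otimes m}$ over the simplex $\sigma$. Under tensor product, $M=\coprod_{m\geq0}M_m$ is a diagram of commutative topological monoids. Give it the trivial $C_2$-action. Its equivariant suspension spectrum $R=\Sigma^\infty_+M$ is then a diagram of $C_2$-$\bbE_\infty$ rings.

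Each $M_m(\sigma)$ is equivalent to a circle, oriented by the action of scalars. So for $H\subset C_2$, the diagram $\pi^H_\ast R$ is constant, and is free over $\pi_\ast^HS^0$ on the point classes $x_m$ in degree $0$ and the fundamental classes $\theta_m$ in degree $1$. Here $\theta_m$ is taken in the fiber of $\Sigma^\infty_+M_m\to S^0$, and $\theta_1x_1=\theta_2$.

The Euler class of $L^{\otimes m}$ is $m$ times that of $L$. Hence, for a generator $\omega$ of $H^2(\calJ;\bbZ)=H^2(S^2;\bbZ)$, we have
\[
d_2(x_m)=m\,\omega\theta_m
\]
in the underlying HLSS. The same formula holds for $H=C_2$, by naturality along the map from the nonequivariant suspension spectrum of $M$ to $R^{C_2}$. Moreover, $d_2$ is linear over the Burnside ring $\pi_0^{C_2}S^0=\bbZ\{1,[C_2]\}$, and no longer differential can hit bidegree $(-1,1)$. It follows that in every element of ${}^GB_r^{-1,1}$, the coefficient of $\omega\theta_2$ is divisible by $2$.

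Now $y=\omega\theta_1=d_2(x_1)$ lies in ${}^KB_2^{-1,1}$, and Theorem \ref{thm:main}(4) gives
\[
Q_\alpha(y)=d_2(Q_\alpha(x_1))-\tr(\omega\theta_1x_1)=d_2(Q_\alpha(x_1))-[C_2]\,\omega\theta_2.
\]
Since $[C_2]$ is not divisible by $2$ in the Burnside ring, $Q_\alpha(y)$ does not lie in ${}^GB_r^{-1,1}$ for any $r$.\tqed
\end{ex}

\end{document}
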